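\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exem}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\G}{\mathbb{G}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\QED}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title{Area-minimizing Lagrangian surfaces in tangent bundles and a reverse Minkowski inequality}
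\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hamiltonian variational problem for the area of Lagrangian surfaces in the tangent bundle $T\Sigma$ of a Riemannian surface, endowed with its neutral K\"ahler metric. We show that a non-null graph is Hamiltonian stationary if and only if its null curves project to a Hencky--Prandtl net, and that it then minimizes area under all Hamiltonian deformations over its domain. We find the exact threshold for the minimizing property of affine normal bundles, and prove a Bernstein theorem. In the space of oriented lines of $\R^3$, stationary graphs are described by the sine-Gordon equation and its linearization. Finally we solve an isoperimetric problem for this area: closed convex surfaces of $\R^3$ satisfy
$$\Big(\int H\,dA\Big)^2\le 4\pi\,\mathrm{Area}+\Big(\int\sqrt{H^2-K}\,dA\Big)^2,$$
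and the extremal convex bodies are exactly the convex hulls of two balls.
\end{abstract}

\section*{Introduction}

The tangent bundle of an oriented Riemannian surface $(\Sigma,g,j)$ carries a K\"ahler structure $(\J,\G,\Om)$ of signature $(2,2)$ (\emph{cf.}~\cite{GK}). When $\Sigma$ is the round sphere, $T\Sigma$ is the space of oriented lines of $\R^3$. The normals to a surface $S$ then form a Lagrangian surface, whose area is twice
$$\F(S):=\int_S\sqrt{H^2-K}\,dA .$$
The neutral area therefore measures, in the $L^1$ sense, how far $S$ is from being totally umbilic.

\bigskip

Anciaux, Guilfoyle and Romon \cite{AGR} found that minimal Lagrangian surfaces of $T\Sigma$ are scarce: unless $g$ is flat, they all lie over geodesics. This leaves the \emph{Hamiltonian stationary} surfaces, which are critical for area under Hamiltonian deformations only. They observed that Lagrangian surfaces lying over curves belong to this class, and left its general study open. The second variation was later investigated in \cite{AG}. In positive definite geometry the subject has two guiding problems. One is to describe all stationary surfaces, which H\'elein and Romon \cite{HR} did in $\mathbb C^2$ by means of integrable systems. The other, raised by Oh \cite{Oh}, is to decide which of them minimize area. It is delicate even for homogeneous tori (\emph{cf.}~\cite{IO},\cite{LMY}).

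\bigskip

In this paper we treat both problems in $T\Sigma$, for non-null surfaces whose projection to $\Sigma$ has constant rank. For graphs, the fourth-order Euler equation splits into a first-order hyperbolic system for an orthogonal net on $\Sigma$ and a linear wave equation. In contrast with minimal graphs, solutions exist locally for every metric. Although the equation is hyperbolic, \emph{every} solution minimizes area, and the competitors need be neither close to it nor graphs (Theorem \ref{one}). A surface lying over a curve has a similar property exactly when an explicit Sturm--Liouville equation has no conjugate points (Theorem \ref{two}). Over the sphere the net is governed by the sine-Gordon equation (Theorem \ref{three}). We deduce a local description of the critical surfaces of $\F$, and we show that the helicoid is an absolute minimizer. We do not study minimization near points where the rank jumps.

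\bigskip

For closed convex surfaces the infimum of $\F$ is zero, and the natural question is isoperimetric. Let $A$ be the area of such a surface and $M=\int H\,dA$. Minkowski's inequality states that $M^2-4\pi A\geq0$. This deficit is the same for parallel surfaces, so it is an invariant of the normal congruence. We prove the sharp reverse inequality
$$M^2-4\pi A\le \F^2$$
and determine all the cases of equality (Theorem \ref{four}). It strengthens the bound $M^2-4\pi A\le A\int(H^2-K)\,dA$ given by the Cauchy--Schwarz inequality.

\bigskip

Section 1 contains the statements and the construction of calibrations. Theorems \ref{one} and \ref{two} are proved in Section 2, together with some global consequences. The last two sections concern $T\Sp$: critical surfaces are the subject of Section 3, and convex surfaces that of Section 4.

\bigskip

Several ideas come from other fields. Our nets are, in the Euclidean plane, the slip-line fields of perfect plasticity (\cite{CS},\cite{Hi}). The blow-up argument of Lemma \ref{flat} is well known there (\emph{cf.}~\cite{Ge}), and our calibrations are a Lagrangian form, in the spirit of \cite{HL}, of the extremum principles of that theory. The proof of Theorem \ref{four} is modelled on H\'elein's two-point calibration for the isoperimetric inequality \cite{He}, with trace-free tensors in place of vectors. With unspecified constants, estimates of this type in Euclidean space go back to Strauss \cite{St}; see also \cite{VS}.

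\section{Preliminaries and statements of results}

\subsection{The neutral area}

Let $K$ be the Gauss curvature of $(\Sigma,g,j)$ and $\omega=g(j\,\cdot,\cdot)$ its area form. A tangent vector $X$ to $T\Sigma$ at $(x,V)$ is determined by its projection $PX=d\pi(X)$ and its image $CX$ under the connection map. If $X$ is the velocity of a curve $(x(s),V(s))$, then $CX$ is the covariant derivative of $V(s)$. With the conventions of \cite{AGR}, we have $\J=j\oplus j$ and
\begin{align*}
\Om(X,Y)&=g(CX,PY)-g(PX,CY),\\
\G(X,Y)&=g(jCX,PY)+g(jCY,PX).
\end{align*}
Moreover $\Om=d\la$, where $\la(X)=g(V,PX)$.

Surfaces are smooth, oriented and immersed. A surface $L$ is \emph{Lagrangian} if $\Om$ vanishes on it, and \emph{non-null} if its induced metric is everywhere non-degenerate. Its \emph{area} is the integral of $|\det\G|_L|^{1/2}$, whether or not it is non-null. Its \emph{rank} is that of $\pi|_L$.

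\begin{defi}
A \emph{Hamiltonian deformation} is a smooth family of Lagrangian immersions $X_\eps:L\to T\Sigma$ such that $\Om(\pa_\eps X_\eps,dX_\eps)=df_\eps$, where $\pa_\eps X_\eps$ and $f_\eps$ are supported in a fixed compact set. Areas are compared on this set. A non-null Lagrangian surface is \emph{Hamiltonian stationary} if its area is critical for all such deformations. A Lagrangian surface in $TU$, with $U\subset\Sigma$ open, is \emph{minimizing over $U$} if no Hamiltonian deformation staying in $TU$ makes its area smaller.
\end{defi}

A rank two Lagrangian surface is locally the graph of a vector field $V$ such that $\nabla V$ is symmetric, so that locally $V=\nabla u$. Let $(e_1,e_2)$ be a positive orthonormal eigenframe of $\nabla V$, with eigenvalues $\la_1\ge\la_2$. In this frame the induced metric has the matrix
$$\begin{pmatrix}0&\la_1-\la_2\\ \la_1-\la_2&0\end{pmatrix}.$$
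Hence the area form is $(\la_1-\la_2)\,\omega$. If the graph is non-null, its null curves project to the integral curves of $e_1$ and $e_2$. We call this orthogonal net the \emph{null net} of the graph.

For any orthonormal frame we define $k_1$ and $k_2$ by $\nabla_{e_1}e_1=k_1e_2$ and $\nabla_{e_2}e_2=k_2e_1$. The Gauss equation reads
\begin{equation}\label{gauss}
K=(e_2(k_1)-k_1^2)+(e_1(k_2)-k_2^2).
\end{equation}

\begin{defi}
An orthogonal net is a \emph{Hencky--Prandtl net} if
\begin{equation}\label{HP}
e_2(k_1)-k_1^2=e_1(k_2)-k_2^2=\frac K2 .
\end{equation}
\end{defi}
This condition does not depend on the signs or the order of $e_1,e_2$.

Finally, a rank one Lagrangian surface is locally an \emph{affine normal bundle}
\begin{equation}\label{anb}
X(s,t)=\big(\gamma(s),\,v_0(s)\gamma'(s)+t\,j\gamma'(s)\big)
\end{equation}
over a unit speed curve $\gamma$, and such a bundle is always non-null and Hamiltonian stationary \cite[Proposition 2.1]{AGR}.

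\subsection{Statements of the main theorems}

\begin{theo}\label{one}
Let $L$ be a non-null Lagrangian graph over an open set $U\subset\Sigma$. The following are equivalent:
\begin{itemize}
\item[(i)] $L$ is Hamiltonian stationary;
\item[(ii)] the null net of $L$ is a Hencky--Prandtl net;
\item[(iii)] $L$ is minimizing over $U$.
\end{itemize}
If these hold and $U$ is simply connected, each compact piece of $L$ has least area among all compact Lagrangian surfaces of $TU$ with the same oriented boundary. Moreover, every non-null Lagrangian plane transverse to a fibre is tangent to a Hamiltonian stationary graph.
\end{theo}

In rank one stationarity is automatic, but minimization is not.

\begin{theo}\label{two}
Let $L$ be an affine normal bundle over an embedded unit speed curve $\gamma:I\to\Sigma$, where $I$ is an open interval. Consider the equation
\begin{equation}\label{jacobi}
w''+\tfrac12K(\gamma(s))\,w=0 .
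\end{equation}
\begin{itemize}
\item[(i)] If no non-zero solution has two zeros in $I$, then the part of $L$ lying over any compact arc of $\gamma$ is minimizing over a neighbourhood of that arc.
\item[(ii)] Otherwise $L$ admits a Hamiltonian deformation with negative second variation of area.
\end{itemize}
\end{theo}

Over the unit sphere the critical length of $\gamma$ is thus $\pi\sqrt2$. There we can also describe the stationary graphs.

\begin{theo}\label{three}
On a simply connected domain of the $(s,t)$-plane, let $a,b$ be functions with values in $(0,\pi)$ such that
\begin{equation}\label{SG}
a_t=\sin b,\qquad b_s=\sin a,
\end{equation}
and let $(\dot a,\dot b)$ solve the linearized system $\dot a_t=\dot b\cos b$, $\dot b_s=\dot a\cos a$. There is an orthonormal frame $(e_1,e_2,N)$ of $\R^3$, unique up to isometry, such that
\begin{equation}\label{frame}
\begin{split}
dN&=\sqrt2\,(\sin a\;e_1\,ds+\sin b\;e_2\,dt),\\
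\<de_1,e_2\>&=-\cos a\,ds+\cos b\,dt.
\end{split}
\end{equation}
The map $(N,\dot a\,e_1+\dot b\,e_2)$ is a rank two Lagrangian immersion into $T\Sp$. It is non-null and Hamiltonian stationary on the set where
\begin{equation}\label{nonnull}
(\dot a_s+\dot b\cos a)\sin b\neq(\dot b_t+\dot a\cos b)\sin a .
\end{equation}
Conversely, every Hamiltonian stationary surface of rank two in $T\Sp$ is locally of this form.
\end{theo}

By (\ref{SG}), both $a+b$ and $a-b$ solve the sine-Gordon equation $\phi_{st}=\sin\phi$. The system (\ref{SG}) is Bianchi's transformation between them (\emph{cf.}~\cite{RS}).

\medskip

Our last result is best stated for an arbitrary non-empty compact convex set $\mathcal C\subset\R^3$. Let $h:\Sp\to\R$ be its support function, $M=\int_{\Sp}h$, and $A$ its surface area (counted twice if $\mathcal C$ is planar). The distribution $\Hess h+h\,\mathrm{Id}$ is non-negative. Hence the trace-free part $B$ of $\Hess h$ is a measure, and we may write $B=\tau\rho$, where $\rho$ is a positive measure and $\tau$ has eigenvalues $\pm1$. We set
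$$\F(\mathcal C):=\rho(\Sp).$$
Suppose that $\pa\mathcal C$ is smooth with $K>0$. Then the eigenvalues $r_1,r_2$ of $\Hess h+h\,\mathrm{Id}$ are its radii of curvature. Thus $M=\int H\,dA$ and $\F(\mathcal C)=\frac12\int_{\Sp}|r_1-r_2|=\F(\pa\mathcal C)$. This is half the area of the normal congruence, which is the graph of $\nabla h$.\footnote{The factor $2$ is omitted in \cite[Lemma 4.2]{AGR}, where it plays no role.}

\begin{theo}\label{four}
Every non-empty compact convex set $\mathcal C\subset\R^3$ satisfies
$$M^2-4\pi A\le\F(\mathcal C)^2 .$$
Equality holds if and only if $\mathcal C$ is the convex hull of two balls, which may coincide or have radius zero.
\end{theo}

\subsection{Some preliminary results}

Throughout, $\si$ denotes a field of symmetric trace-free endomorphisms of $T\Sigma$ and $|\si|$ its operator norm. In an orthonormal frame we write $\si=\alpha\si_1+\beta\si_2$, where
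$$\si_1=e_1\otimes e_1-e_2\otimes e_2,\qquad \si_2=e_1\otimes e_2+e_2\otimes e_1,$$
so that $|\si|^2=\alpha^2+\beta^2$.

\begin{lemm}\label{div}
We have
\begin{equation}\label{divsigma}
\begin{split}
\dv\si={}&\big(e_1(\alpha)+e_2(\beta)-2k_2\alpha-2k_1\beta\big)e_1\\
&+\big(e_1(\beta)-e_2(\alpha)+2k_1\alpha-2k_2\beta\big)e_2 .
\end{split}
\end{equation}
The net of $(e_1,e_2)$ is Hencky--Prandtl if and only if $\dv\dv\si_1=0$.
\end{lemm}
\emph{Proof.} Since $\dv e_1=-k_2$ and $\dv e_2=-k_1$, we have $\dv\si_1=2(k_1e_2-k_2e_1)$ and $\dv\si_2=-2(k_1e_1+k_2e_2)$. This gives (\ref{divsigma}), and also
$$\dv\dv\si_1=2(e_2(k_1)-k_1^2)-2(e_1(k_2)-k_2^2).$$
We conclude by (\ref{gauss}). \QED

To $\si$ we associate the following forms on $T\Sigma$, written at the point $(x,V)$:
$$\eta_\si(X)=\omega(\si V,PX),\qquad
\Phi_\si(X,Y)=\omega(\si CX,PY)+\omega(PX,\si CY).$$
We also set $\zeta_\si=\omega(\dv\si,\cdot)$. This $1$-form on $\Sigma$ is closed if and only if $\dv\dv\si=0$.

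\begin{lemm}\label{forms}
The area element of a Lagrangian plane is $(\Phi_{\si_1}^2+\Phi_{\si_2}^2)^{1/2}$. In particular, on such a plane $|\Phi_\si|$ is at most $|\si|$ times the area element. Moreover
\begin{equation}\label{deta}
d\eta_\si=\Phi_\si+\la\wedge\pi^*\zeta_\si .
\end{equation}
\end{lemm}
\emph{Proof.} By continuity it suffices to consider planes transverse to the fibres, that is, tangent planes to graphs of vector fields $V$. The pull-back of $\Phi_\si$ by $V$ is $\tr(\si\nabla V)\,\omega$. If $\nabla V$ is symmetric, then
$$\tr(\si_1\nabla V)^2+\tr(\si_2\nabla V)^2=(\la_1-\la_2)^2,$$
which is the first claim. For arbitrary $V$, the pull-back of (\ref{deta}) is the identity $\dv(\si V)=\tr(\si\nabla V)+g(V,\dv\si)$. \QED

The form $\Phi_\si$ is in general not closed, but it behaves as a calibration on Lagrangian surfaces:

\begin{prop}\label{calib}
Suppose that $\dv\dv\si=0$ on $U$.
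\begin{itemize}
\item[(i)] The integral of $\Phi_\si$ is unchanged by Hamiltonian deformations in $TU$.
\item[(ii)] If $\zeta_\si=dp$ on $U$, then $\Phi_\si=d(\eta_\si+p\la)-p\,\Om$.
\end{itemize}
Suppose in addition that $|\si|\le1$ and that $\Phi_\si$ restricts to the area form of a Lagrangian surface $L\subset TU$. Then $L$ is minimizing over $U$. In case (ii), its compact pieces have least area among compact Lagrangian surfaces of $TU$ with the same oriented boundary.
\end{prop}
\emph{Proof.} By (\ref{deta}) we have $d\Phi_\si=-\Om\wedge\pi^*\zeta_\si$. Using Cartan's formula and $X_\eps^*\Om=0$, we obtain
$$\frac d{d\eps}\int X_\eps^*\Phi_\si=-\int df_\eps\wedge(\pi\circ X_\eps)^*\zeta_\si=0,$$
because $\zeta_\si$ is closed and $f_\eps$ has compact support. Statement (ii) follows from (\ref{deta}) and $\la\wedge dp=p\,\Om-d(p\la)$. For a competitor $L'$ of either kind, (i) or Stokes' theorem now gives
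$$\mathrm{Area}(L)=\int_L\Phi_\si=\int_{L'}\Phi_\si\le\mathrm{Area}(L'),$$
the last step being Lemma \ref{forms}. \QED

\section{Proofs of Theorems \ref{one} and \ref{two}}

\subsection{Rank two Lagrangian surfaces}

Let $L$ be the graph of $V$ and let $\si=\si_1$ in an eigenframe of $\nabla V$. Since $\la_1>\la_2$, this field is smooth on all of $U$. We have $|\si|=1$, and $\Phi_\si$ restricts to the area form of $L$.

For small $\eps$, a Hamiltonian deformation of $L$ consists of the graphs of fields $V+\eps\nabla f+O(\eps^2)$, and every compactly supported $f$ occurs. The first variation of a simple eigenvalue $\la_i$ is $\Hess f(e_i,e_i)$. Hence that of the area is
$$\int_U\tr(\si\Hess f)\,\omega=\int_Uf\,\dv\dv\si\;\omega .$$
By Lemma \ref{div}, (i) and (ii) are both equivalent to $\dv\dv\si=0$. Proposition \ref{calib} then yields (iii), as well as the statement on simply connected domains. Clearly (iii) implies (i).

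It remains to prove existence. The prescribed plane amounts to a point $x$, a vector $V(x)$, and a symmetric endomorphism $\nabla V(x)$ with distinct eigenvalues. Fix a positive orthonormal frame near $x$, with connection form $\varpi_0$, and let $(e_1,e_2)$ be its rotation by an unknown angle $\theta$. The form $\varpi=g(\nabla e_1,e_2)=d\theta+\varpi_0$ satisfies $\varpi(e_1)=k_1$ and $\varpi(e_2)=-k_2$, while $\zeta_{\si_1}(e_i)=-2k_i$. So the equation $\zeta_{\si_1}=dp$ reads
$$e_1(p+2\theta)=-2\varpi_0(e_1),\qquad e_2(p-2\theta)=2\varpi_0(e_2).$$
This is a quasilinear, strictly hyperbolic system in diagonal form. Its Cauchy problem with smooth data on a non-characteristic curve has a smooth local solution \cite[Chapter V]{CH}. We obtain a Hencky--Prandtl net whose directions at $x$ are the prescribed eigendirections.

In coordinates $(s,t)$ adapted to the net and centred at $x$, the condition $\Hess u(e_1,e_2)=0$ is a linear equation $u_{st}=\Gamma^1u_s+\Gamma^2u_t$. It has a local solution with arbitrary compatible values of $u(s,0)$ and $u(0,t)$ (the Goursat problem, \emph{loc.\ cit.}). We can therefore prescribe $\nabla u(x)$ and the two eigenvalues of $\Hess u(x)$. Near $x$, the graph of $\nabla u$ is the required surface. This proves Theorem \ref{one}. \QED

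\subsection{Rank one Lagrangian surfaces}

We use Fermi coordinates $(s,n)$ along $\gamma$, in which
$$g=m^2ds^2+dn^2,\qquad m=1-kn-\tfrac12Kn^2+O(n^3).$$
Here $k(s)$ is the curvature of $\gamma$ and $K$ stands for $K(\gamma(s))$. The frame $e_1=\pa_s/m$, $e_2=\pa_n$ has $k_1=-m_n/m$ and $k_2=0$. For the immersion (\ref{anb}) we have $PX_s=e_1$, $PX_t=0$ and $CX_t=e_2$. Hence, on $L$,
$$\Phi_{\si_1}=-ds\wedge dt,\qquad\Phi_{\si_2}=0 .$$

\emph{Proof of (i).} We shall construct $\si=\alpha\si_1+\beta\si_2$ near the given arc, with $\dv\dv\si=0$, $|\si|\le1$ and $\si=\si_1$ along $\gamma$. Proposition \ref{calib}, applied to $-\si$, then gives the result.

Let $I'\subset I$ be a compact interval containing the arc in its interior. A non-zero solution of (\ref{jacobi}) which vanishes at a point of $I$ to the left of $I'$ has no zero in $I'$. Increasing $K$ slightly in the equation, we find $w>0$ on $I'$ with $w''+\frac12Kw<0$. The function $q=2w'/w$ satisfies
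\begin{equation}\label{ricc}
q^2+2q'+2K<0 .
\end{equation}
By (\ref{divsigma}), the equation $\dv\dv\si=0$ is
$$2\Big(\frac{(m\beta)_n}{m}\Big)_s=E,\qquad\text{where }\
E:=(m\alpha_n+2\alpha m_n)_n-\Big(\frac{\alpha_s}m\Big)_s .$$
We choose $\alpha=1+(q'+K)n^2$, so that $E(s,0)=2q'(s)$. Fix $s_0\in I'$. The equation is then solved by
$$\beta=\frac1m\int_0^nmQ\,dn,\qquad Q(s,n)=q(s_0)+\frac12\int_{s_0}^sE\,ds .$$
Since $Q(s,0)=q(s)$, we have $\beta=qn+O(n^2)$, and
$$\alpha^2+\beta^2=1+(q^2+2q'+2K)\,n^2+O(n^3).$$
By (\ref{ricc}), this is at most $1$ for $s\in I'$ and $n$ small.

\medskip

\emph{Proof of (ii).} Writing $V=ve_1+te_2$, we use $(s,n,v,t)$ as coordinates on $T\Sigma$. The components of $P$ are $(m\,ds,dn)$ and those of $C$ are $(dv+tm_nds,\ dt-vm_nds)$. It follows that
\begin{align*}
-\Phi_{\si_1}&=2m\,ds\wedge dt+d(n\,dv+tm\,ds),\\
\Phi_{\si_2}&=m\,ds\wedge dv+dt\wedge dn-vm_n\,ds\wedge dn .
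\end{align*}
Given a compactly supported function $f(s,t)$, define $X_\eps$ by
$$n=-\eps f_t,\qquad mv=v_0+\eps f_s .$$
Then $X_\eps^*\la=v_0\,ds+\eps\,d(f-tf_t)$, so $X_\eps$ is a Hamiltonian deformation by Cartan's formula. We have $-X_\eps^*\Phi_{\si_1}=(1+O(\eps))\,ds\wedge dt$ and
$$X_\eps^*\Phi_{\si_2}=\big(2\eps(f_{st}-v_0kf_{tt})+O(\eps^2)\big)\,ds\wedge dt .$$
By Stokes' theorem, the integral of $-\Phi_{\si_1}$ changes by
$$2\int(m-1)\,ds\,dt=-\eps^2\int Kf_t^2\,ds\,dt+O(\eps^3),$$
since $\int kf_t\,ds\,dt=0$. Lemma \ref{forms} now shows that the area changes by
$$\eps^2\int\big(2(f_{st}-v_0kf_{tt})^2-Kf_t^2\big)\,ds\,dt+O(\eps^3).$$
For $f=w(s)\,\chi\big(t+\int v_0k\,ds\big)$, with $\chi\not\equiv0$ compactly supported, the coefficient of $\eps^2$ is $\int\chi'^2\cdot\int(2w'^2-Kw^2)$. Suppose that a non-zero solution of (\ref{jacobi}) has two zeros in $I$. Then the first Dirichlet eigenvalue of $-\pa_s^2-K/2$ is negative on a slightly larger interval. So this coefficient is negative for some $w\in C_c^\infty(I)$. \QED

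\subsection{Entire graphs}

\begin{lemm}\label{flat}
A complete surface with $K\ge0$ which carries a Hencky--Prandtl net is flat, and the net is parallel.
\end{lemm}
\emph{Proof.} On the universal cover, $e_1$ and $e_2$ are complete vector fields. Along an integral curve of $e_2$ we have $k_1'=k_1^2+K/2\ge k_1^2$. A solution of this inequality which is non-zero somewhere blows up in finite positive or negative time. Hence $k_1=0$ and $K=0$. Likewise $k_2=0$. \QED

Over a flat surface, a non-null graph with parallel null net has constant Lagrangian angle, and so it is minimal \cite[Section 3]{AGR}. We obtain a Bernstein theorem:

\begin{coro}
Let $\Sigma$ be complete with $K\ge0$. If $L$ is a Hamiltonian stationary graph over the whole of $\Sigma$, then $\Sigma$ is flat and $L$ is minimal.
\end{coro}

\begin{exem}\em
The curvature assumption is needed. On the hyperbolic plane $dr^2+e^{2r}dy^2$, take $e_1=\pa_r$, $e_2=e^{-r}\pa_y$ and $V=\nabla y$. Then $\nabla V=-e^{-r}\si_2$, and $\dv\si_2=2e_2$ is divergence-free. The graph of $V$ is therefore minimizing in the whole tangent bundle. It is not minimal, by \cite[Theorem 1]{AGR}.
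\end{exem}

Over a closed surface the calibrations give a lower bound on entire Hamiltonian classes, in spite of the degeneracy of the area.

\begin{coro}
Let $\Sigma$ be closed of genus at least two, and let $L$ be the Lagrangian graph of a field $V$ which is not a gradient. Then the areas of all Hamiltonian deformations of $L$ are bounded below by a positive constant.
\end{coro}
\emph{Proof.} The trace-free Hessian has injective symbol. By elliptic theory, the trace-free part of $\nabla V$ splits $L^2$-orthogonally as the trace-free Hessian of a smooth function $u$ plus a smooth $\si$ with $\dv\dv\si=0$. If $\si$ vanished, $V-\nabla u$ would be a conformal field, hence zero. So $\si\not\equiv0$. By Proposition \ref{calib}(i) and Lemma \ref{forms}, every deformation has area at least $\int_\Sigma\tr(\si^2)/\max|\si|$. \QED

\section{The case of $T\Sp$ and the critical surfaces of $\F$}

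\emph{Proof of Theorem \ref{three}.} Take coordinates adapted to an orthogonal net, so that $g=m_1^2ds^2+m_2^2dt^2$, and put $\mu=(m_1)_t/m_2$ and $\nu=(m_2)_s/m_1$. Then $k_1=-\mu/m_1$ and $k_2=-\nu/m_2$, and (\ref{HP}) becomes
$$\mu_t=\nu_s=-\tfrac12Km_1m_2 .$$
When $K$ is constant, this system has two first integrals:
$$\big(\mu^2+\tfrac12Km_1^2\big)_t=0,\qquad\big(\nu^2+\tfrac12Km_2^2\big)_s=0 .$$
For $K=1$ both quantities are positive. A change of the parameter $s$ multiplies $\mu$ and $m_1$ by the same function of $s$, and leaves $\nu$ and $m_2$ unchanged. The same holds for $t$. We may therefore assume that both quantities equal $1$, and write
$$m_1=\sqrt2\sin a,\quad\mu=\cos a,\qquad m_2=\sqrt2\sin b,\quad\nu=\cos b,$$
with $a,b\in(0,\pi)$. The equations $(m_1)_t=\mu m_2$ and $\mu_t=-m_1m_2/2$ then reduce to $a_t=\sin b$. The other two reduce to $b_s=\sin a$. If $N$ denotes the point of $\Sp$, the frame of the net satisfies (\ref{frame}).

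Conversely, the integrability conditions of (\ref{frame}) are
$$(m_1)_t=\mu m_2,\qquad(m_2)_s=\nu m_1,\qquad\mu_t+\nu_s+m_1m_2=0,$$
and they follow from (\ref{SG}). Thus the solutions of (\ref{SG}) give, locally, exactly the Hencky--Prandtl nets of $\Sp$.

Now let $V=\dot a\,e_1+\dot b\,e_2$ be any vector field. We have
\begin{align*}
\nabla_{\pa_s}V&=(\dot a_s+\dot b\cos a)\,e_1+(\dot b_s-\dot a\cos a)\,e_2,\\
\nabla_{\pa_t}V&=(\dot a_t-\dot b\cos b)\,e_1+(\dot b_t+\dot a\cos b)\,e_2 .
\end{align*}
So $\nabla V$ is diagonal in the frame if and only if $(\dot a,\dot b)$ solves the linearized system. Its eigenvalues are then distinct if and only if (\ref{nonnull}) holds. We conclude by Theorem \ref{one}. \QED

Let $Y:S\to\R^3$ be a surface with unit normal $N$, and set $h=\<Y,N\>$. Its normal congruence is $\bar S=(N,Y-hN)$. In a principal frame, with $dN(e_i)=\kappa_ie_i$, the tangent plane of $\bar S$ is spanned by the vectors $X_i$ with $PX_i=\kappa_ie_i$ and $CX_i=(1-h\kappa_i)e_i$. Hence
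\begin{equation}\label{onS}
\Phi_\si|_{\bar S}=(\kappa_2-\kappa_1)\,\<\si e_1,e_1\>\,dA ,
\end{equation}
and $\bar S$ has area $2\F(S)$. Where $K\neq0$, the surface is locally given by its support function $h$ and $\bar S$ is the graph of $\nabla h$. Variations of $S$ are variations of $h$, so Theorem \ref{three} gives:

\begin{coro}
The critical surfaces of $\F$ without umbilic or parabolic points are locally the regular parts, where (\ref{nonnull}) holds, of
$$Y=\dot a\,e_1+\dot b\,e_2+hN,\qquad dh=\sqrt2\,(\dot a\sin a\,ds+\dot b\sin b\,dt).$$
\end{coro}

There is also a criterion which allows parabolic points.

\begin{prop}
A surface without umbilics is critical for $\F$ if and only if its lines of curvature form a Hencky--Prandtl net for its induced metric. If such a surface is complete with $K\ge0$, it is a cylinder over a plane curve.
\end{prop}
\emph{Proof.} Under the normal variation $fN$ we have $\delta\kappa_i=-\Hess f(e_i,e_i)-\kappa_i^2f$ and $\delta(dA)=(\kappa_1+\kappa_2)f\,dA$. Hence the variation of $(\kappa_1-\kappa_2)\,dA$ is $-\tr(\si_1\Hess f)\,dA$, and Lemma \ref{div} applies on $S$. In the complete case $S$ is flat by Lemma \ref{flat}, and a complete flat surface of $\R^3$ is a cylinder \cite{HN}. \QED

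We end this section with an example in which the Gauss map of the competitor is unrestricted.

\begin{prop}
Let $D$ be a compact connected piece of a helicoid. Let $D'$ be a compact immersed surface of any genus which coincides with $D$, as an oriented surface, near its boundary. Then $\F(D')\ge\F(D)$.
\end{prop}
\emph{Proof.} Let the axis be vertical, and let $(r,\varphi)$ be polar coordinates on $\Sp$ about the north pole. The frame $(\pa_r,\pa_\varphi/\sin r)$ has $k_1=0$ and $k_2=-\cot r$. Take $\si=\si_2$ in this frame. By (\ref{divsigma}), $\zeta_\si=dp$ with $p=-2\log\sin r$.

The normal of the helicoid is never vertical. Its rulings are horizontal, and they bisect the principal directions because the helicoid is minimal. So the principal directions are the eigendirections of $\si$, and (\ref{onS}) gives $|\int_{\bar D}\Phi_\si|=2\F(D)$.

Since $\F$ is continuous in the $C^2$ topology, we may perturb $D'$ away from its boundary so that its height function is Morse. Its Gauss map then meets the poles at finitely many points, and is a local diffeomorphism there. Around these points, remove the discs which are mapped to the polar caps of radius $\eps$. The integral of $\eta_\si+p\la$ over their boundaries is $O(\eps|\log\eps|)$. By Proposition \ref{calib}(ii) and Stokes' theorem, $\int_{\bar D'}\Phi_\si=\int_{\bar D}\Phi_\si$. The result follows because $|\si|=1$. \QED

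\section{Convex surfaces and the proof of Theorem \ref{four}}

For distinct $x,y\in\Sp$, let $R=R_{xy}$ be the reflection of $\R^3$ in the plane bisecting the segment $[x,y]$. It exchanges $T_x\Sp$ and $T_y\Sp$, and it preserves every circle through $x$ and $y$. Theorem \ref{four} rests on the following identity.

\begin{prop}\label{identity}
For every non-empty compact convex set, with $B=\tau\rho$ as in Section 1.2,
\begin{equation}\label{twopoint}
M^2-4\pi A=\frac12\iint\tr\big(\tau_xR\,\tau_yR\big)\,d\rho(x)\,d\rho(y).
\end{equation}
\end{prop}
\emph{Proof.} Assume first that $h$ is smooth. Then (\emph{cf.}~\cite{Sc})
$$A=\int_{\Sp}\det(\Hess h+h\,\mathrm{Id})=\int_{\Sp}\big(h^2-\tfrac12|\nabla h|^2\big).$$
Fix $y$ and a symmetric endomorphism $T$ of $T_y\Sp$ with eigenvalues $\pm1$. The field $\si(x)=R_{xy}TR_{xy}$ is smooth on $\Sp\setminus\{y\}$. Take polar coordinates $(r,\varphi)$ about $y$, with $\varphi$ measured from the positive eigendirection of $T$, and the frame $e_1=\pa_r$, $e_2=\pa_\varphi/\sin r$. If $\xi$ is the initial unit vector of the geodesic from $y$ to $x$, then $R\xi=-e_1$ and $Rj\xi=e_2$. Therefore
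$$\si=\cos2\varphi\;\si_1+\sin2\varphi\;\si_2 .$$
From (\ref{divsigma}), with $k_1=0$ and $k_2=-\cot r$, we get
\begin{align*}
\dv\si&=2\cot(r/2)\,(\cos2\varphi\;e_1+\sin2\varphi\;e_2),\\
\dv\dv\si&=2\cot^2(r/2)\cos2\varphi .
\end{align*}
We integrate by parts twice on $\{r>\eps\}$, using the function $h-h(y)$. The boundary terms are $O(\eps)$, so
\begin{equation}\label{step1}
\int\tr(B\si)\,dx=\int2\cot^2(r/2)\cos2\varphi\;\big(h(x)-h(y)\big)\,dx .
\end{equation}

The right-hand side is a second derivative of a logarithmic potential. Indeed, for $\delta\ge0$ put
$$w_\delta(y)=-2\int\log\big(1+\delta-\<x,y\>\big)\,h(x)\,dx,\qquad w=w_0 .$$
These integral operators commute with rotations, so derivatives along Killing fields can be transferred to $h$. As the kernels converge in $L^1$, it follows that $w$ is smooth and $w_\delta\to w$ in $C^2$. For $\delta>0$, since $T$ is trace-free,
$$\tr\big(T\Hess w_\delta(y)\big)=\int\frac{2\sin^2r\,\cos2\varphi}{(1+\delta-\cos r)^2}\,\big(h(x)-h(y)\big)\,dx .$$
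Here we have subtracted $h(y)$, which is allowed because $\cos2\varphi$ has mean zero. The integrand is $O(1/r)$ uniformly in $\delta$. Letting $\delta\to0$ and comparing with (\ref{step1}), we find
$$\int\tr\big(B_xR\,TR\big)\,dx=\tr\big(T\Hess w(y)\big).$$
By homogeneity we may take $T=B_y$. We integrate in $y$ and apply Bochner's formula. Since $\Delta\log(1-\cos r)=4\pi\delta_y-1$, we have $\Delta w=-8\pi h+2M$. Therefore
\begin{align*}
\iint\tr\big(B_xR\,B_yR\big)\,dx\,dy&=\int\tr(B\Hess w)=\frac12\int(\Delta h+2h)\,\Delta w\\
&=4\pi\int\big(|\nabla h|^2-2h^2\big)+2M^2=2\,(M^2-4\pi A).
\end{align*}
This proves (\ref{twopoint}) for smooth $h$.

In general $h$ is Lipschitz. Testing $\Hess h$ against cut-off functions supported in a disc of radius $\eps$ gives $O(\eps)$, so $\rho$ has no atoms and the diagonal is $\rho\otimes\rho$-negligible. Denote by $\mathcal I(B,B)$ the right-hand side of (\ref{twopoint}), regarded as a bilinear form in $B$. Its kernel is bounded, and continuous off the diagonal. By dominated convergence, $\mathcal I(O_*B,O'_*B)\to\mathcal I(B,B)$ as the rotations $O,O'$ tend to the identity.

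Now average the rotates of $h$ against a smooth non-negative approximate identity on $SO(3)$. We obtain smooth support functions $h_\eps$, converging uniformly to $h$, whose trace-free Hessians satisfy $\mathcal I(B_\eps,B_\eps)\to\mathcal I(B,B)$. Since $M$ and $A$ are continuous for the Hausdorff distance, (\ref{twopoint}) passes to the limit. \QED

\emph{Proof of Theorem \ref{four}.} Let $\ell_x$ be the positive eigenline of $\tau_x$. Then $\frac12\tr(\tau_xR\,\tau_yR)$ is the cosine of twice the angle between $\ell_x$ and $R\ell_y$. The inequality thus follows from (\ref{twopoint}), and equality holds if and only if
\begin{equation}\label{aligned}
R_{xy}\ell_y=\ell_x\quad\text{for $\rho\otimes\rho$-almost every }(x,y).
\end{equation}
The relation $R_{xy}\ell_y=\ell_x$ means that some circle of $\Sp$ is tangent to $\ell_x$ at $x$ and to $\ell_y$ at $y$.

Suppose that $\mathcal C$ is the convex hull of two balls. Then $h=\max(h_1,h_2)$ with $h_i(x)=\varrho_i+\<c_i,x\>$. Either $\rho=0$, or $\rho$ is carried by the circle $\{h_1=h_2\}$ and $\ell$ is normal to this circle. For $x,y$ on the circle, $R_{xy}$ preserves it. Hence (\ref{aligned}) holds.

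Conversely, assume (\ref{aligned}). We claim that $\rho$ is carried by a circle, and we may suppose $\rho\ne0$. Choose $y_0$ such that $R_{xy_0}\ell_{y_0}=\ell_x$ for almost every $x$, and project stereographically from $y_0$. The circles tangent to $\ell_{y_0}$ at $y_0$ become parallel lines, which we call horizontal. So $\ell_x$ is horizontal almost everywhere. By (\ref{aligned}), almost every pair of points then lies on a line or circle whose tangent is horizontal at both points. Their difference is therefore horizontal or vertical. This condition is closed, so it holds for all pairs of points of the support of $\rho$ in the plane. A set with this property lies on a single line: if two of its points differ horizontally, say, a third point off their line would have to be vertically aligned with both. This proves the claim.

On each of the two open caps bounded by the circle, $B=0$. Taking the divergence shows that $\Delta h+2h$ is a constant $2\varrho_i$ there. Hence $h$ is smooth on the cap and $\Hess h+h\,\mathrm{Id}=\varrho_i\,\mathrm{Id}$, with $\varrho_i\ge0$ by convexity. The map $\nabla h+(h-\varrho_i)x$ is then a constant $c_i$, so that $h=h_i:=\varrho_i+\<c_i,\cdot\>$ on this cap.

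The affine function $h_1-h_2$ vanishes on the circle. Either it is zero, and $\mathcal C$ is a ball, or it changes sign across the circle, and $h$ equals $\max(h_1,h_2)$ or $\min(h_1,h_2)$. The minimum is excluded, because its Hessian has a negative singular part. Thus $\mathcal C$ is the convex hull of the balls with centres $c_i$ and radii $\varrho_i$. \QED

\begin{rema}\em
The normal congruence of an extremal body other than a ball consists of two null caps, joined by a strip of an affine normal bundle over a circle. So the solutions of the isoperimetric problem are assembled from the null surfaces and the rank one surfaces of \cite{AGR}.
\end{rema}

\begin{rema}\em
Convexity cannot be dropped. Attach to the unit sphere a straight capped tube of length $\ell$, and let its radius tend to zero. Then $M\to4\pi+\pi\ell$, $A\to4\pi$ and $\F\to\pi\ell$. Hence $M^2-4\pi A-\F^2$ tends to $8\pi^2\ell>0$.
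\end{rema}

\end{document}
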